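\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Isoscattering Surfaces with Prescribed Genus\\ and Number of Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns the topological types in which a surface can fail to be determined by its scattering poles. Surfaces are connected, orientable and complete. A {\em pair of type $(g,n)$} consists of two non-isometric surfaces of genus $g$ with $n\ge1$ ends. As in \cite{BD}, the pair is {\em isoscattering} if the two scattering operators have the same poles with the same multiplicities.

The standard examples are {\em Sunada pairs} $M/H_1$, $M/H_2$. Here $H_1$ and $H_2$ are freely acting subgroups of a finite group $G$ of isometries of $M$, and each conjugacy class of $G$ meets them in equally many elements.

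Brooks and Davidovich \cite{BD} gave Sunada pairs of types $(0,8)$, $(1,5)$ and $(2,3)$, and hyperbolic ones of types $(0,15)$ and $(1,13)$. They also state the hyperbolic types $(2,5)$ and $(3,3)$; on these see the remark ending \S3. Brooks and Perry \cite{BP} obtained $(3,1)$, and $(4,1)$ in constant curvature. We know of no later improvement of this list; \cite{GPS} is a survey of the subject. We will prove:

\begin{Th}\label{main}
\begin{description}
\item{(a)} There are Sunada pairs of type $(g,n)$ whenever
\begin{itemize}
\item $g\ge2$ and $(g,n)\ne(2,1)$;
\item $g=1$, $n\ge6$ and $n\not\equiv1\pmod 4$;
\item $g=0$, $n\ge6$ and $n$ is even.
\end{itemize}
The ends may be hyperbolic funnels, cusps, or Euclidean cones.
\item{(b)} There are Sunada pairs of type $(g,n)$ and curvature $-1$ whenever
\begin{itemize}
\item $g\ge5$;
\item $g=3$ or $4$ and $n\ge5$, or $g=2$ and $n\ge10$;
\item $g=1$, $n\ge10$ and $n\not\equiv1\pmod 4$;
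\item $g=0$, $n\ge14$ and $n\equiv2\pmod 4$.
\end{itemize}
The ends may be funnels or cusps. With funnels, $(0,9)$ also occurs.
\end{description}
\end{Th}

In genus $0$, no choice of group or metric does better than (a):

\begin{Th}\label{six}
There is no Sunada pair of genus $0$ with fewer than six ends.
\end{Th}

For cusps one can go beyond Sunada's method.

\begin{Th}\label{cusp}
There are isoscattering pairs of finite-area hyperbolic surfaces of type $(g,n)$ for all $g\ge3$ and $n\ge1$, for $g=2$ and $n\le4$, and for $(g,n)=(1,2)$. There is none of type $(1,1)$.
\end{Th}

Thus {\em isoscattering pairs exist for every genus $g\ge2$ and every number of ends}. Moreover, the least number of cusps of a finite-area hyperbolic isoscattering pair is exactly two in genus $1$, and one in each higher genus.

We do not claim that the additional pairs of Theorem \ref{cusp} have the same cuspidal eigenvalues, which are not part of the definition. We also do not decide whether there is a Sunada pair of type $(2,1)$, and the lists in genus $0$ and $1$, and in part (b), are not claimed to be complete.

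The main construction combines dihedral coverings with a symmetry of the base which does not lift to them. It is related in spirit to the use of induced representations in \cite{BPB}. Several individual examples adapt known ones. For few ends and large genus we use the groups of Buser \cite{Bu} and of Brooks and Tse \cite{BT}. The pair of type $(0,9)$ doubles the seven-tile pattern of \cite{BCDS}. Filling in the ends of the pair of type $(2,2)$ gives closed isospectral surfaces of genus $2$. Such surfaces were first found by Barden and Kang \cite{BK}, and this example should be regarded as a variant of theirs.

\section{Transplantation and Isometries}

Let $O$ be a non-compact two-dimensional orbifold, possibly with mirrors, and let $\Gamma$ be its fundamental group. Consider two finite coverings $S_1,S_2$ of $O$ which are surfaces, with groups $\Gamma_1,\Gamma_2\subset\Gamma$. We call them {\em equivalent} if $\Gamma_1$ and $\Gamma_2$ are conjugate, and {\em almost equivalent} if
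$$\C[\Gamma/\Gamma_1]\cong\C[\Gamma/\Gamma_2]$$
as $\Gamma$-modules.

Passing to a common regular covering $M$, with group $G$, shows that Sunada pairs are exactly the non-isometric pairs of almost equivalent coverings. In this situation a linear combination of elements of $G$ carries $H_1$-invariant vectors bijectively to $H_2$-invariant vectors in every $G$-module. Since $G$ commutes with the Laplacian and the scattering operator of $M$, this {\em transplantation} intertwines the corresponding operators of $S_1$ and $S_2$. So Sunada pairs are isoscattering (\cite{BGP}, \cite{BP}, \cite[\S1]{BD}).

We need three ways of ruling out isometries. The first goes back to \cite{Su}.

\begin{Lm}\label{bump}
Inequivalent coverings are non-isometric for some metric on $O$, which may be prescribed outside a small disc.
\end{Lm}

\begin{proof}
Choose the metric so that the curvature attains its maximum at a single regular point $o$, and so that the germ of the metric at $o$ has no non-trivial isometry. An isometry $S_1\to S_2$ lifts to an isometry of the universal covering, which permutes the points over $o$. Near such a point it agrees with an element of $\Gamma$. It therefore equals that element, which conjugates $\Gamma_1$ to $\Gamma_2$.
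\end{proof}

The next lemma is a form of the generic maximality of Fuchsian groups \cite{Si}. The {\em special points} of an orientable orbifold are its cone points and ends.

\begin{Lm}\label{generic}
Let $Y$ be an orientable orbifold of genus $0$ with $k\ge4$ special points, at least one of them an end. Let $S_1,S_2$ be finite coverings of $Y$.
\begin{description}
\item{(a)} For some finite-area hyperbolic metric on $Y$, every isometry $S_1\to S_2$ covers an orientation-preserving isometry of $Y$. The latter is the identity, or else $k=4$ and it acts on the special points by a double transposition.
\item{(b)} If $k\ge5$ and $\sigma$ is a reflection of $Y$, then for some $\sigma$-invariant finite-area hyperbolic metric, every isometry $S_1\to S_2$ covers the identity or $\sigma$.
\end{description}
\end{Lm}

\begin{proof}
Put the special points at complex numbers $w_1,\dots,w_k$ which are algebraically independent over $\Q$. In (a), let the $w_i$ and $\bar w_i$ together be independent. In (b), let $\sigma$ be complex conjugation. Write $Y=\HH^2/\Lambda$. By avoiding countably many conformal structures, we may assume that $\Lambda$ is not arithmetic. By Margulis' theorem \cite{Ma}, $\Lambda$ then has finite index $e$ in its commensurator $\Lambda'$ in $PSL(2,\mathbb R)$.

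Let $Y'=\HH^2/\Lambda'$ have $k'$ special points. The covering $Y\to Y'$ is a rational map branched only over these, and the $w_i$ lie over them. So the cross-ratios of the $w_i$ are algebraic over those of $Y'$, and $k'\ge k$. Each preimage of a special point is special or ramified. Counting preimages by the Riemann--Hurwitz formula gives
$$e(k'-2)+2\le k+\tfrac12(ek'-k),\qquad\hbox{that is,}\qquad e(k'-4)\le k-4.$$

If $e>1$, then $k=k'=4$ and equality holds. Thus the $w_i$ are unramified, and the other preimages are simply ramified. A cusp of $Y'$ then has $e$ special preimages, so $e\le4$. If $e=3$, the other three special points of $Y'$ would each have a special preimage, making six in all. If $e=4$, their monodromies are double transpositions. Hence $Y\to Y'$ is regular, with group $\Z/2$ or $(\Z/2)^2$ acting freely on the $w_i$.

An isometry $S_1\to S_2$ lifts to an isometry of $\HH^2$ commensurating $\Lambda$, and (b) follows. In (a), an orientation-reversing one would induce an anticonformal symmetry of $Y'$. Since $k'=k$, the cross-ratios of $Y$ and $Y'$ generate fields with the same algebraic closure. So the cross-ratios of the $\bar w_i$ would be algebraic over those of the $w_i$, which we have excluded.
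\end{proof}

\begin{Lm}\label{funnel}
If the surfaces in Lemma \ref{generic} are non-isometric, they remain so for some hyperbolic metric on $Y$ with funnel ends, which is $\sigma$-invariant in case (b).
\end{Lm}

\begin{proof}
Remove closed discs of radius $\varepsilon$ about the punctures of $Y$, and take the complete hyperbolic metric on what remains. As $\varepsilon\to0$, the lifted metrics decrease to the cusped ones, smoothly on compact sets. Suppose there were isometries for a sequence $\varepsilon\to0$. The images of a fixed essential non-peripheral loop are essential, non-peripheral and of bounded length, so they stay in a compact set. A subsequence then converges to an isometry of the cusped surfaces.
\end{proof}

We will describe coverings by their monodromy on a closed surface with marked points. A marked point which is left as an end contributes one end for each cycle of its monodromy. If all these cycles have the same length $e$ in both coverings, we may instead {\em fill} the point as a cone point of order $e$. The coverings are then smooth over it, and their genus is unchanged. For a covering of degree $d$ of a sphere with $k$ marked points,
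\begin{equation}\label{RH}
2-2g=d(2-k)+(\hbox{total number of cycles}).
\end{equation}

\section{The Dihedral Groups}

For $m\ge2$, let
$$D=\langle a,b\mid a^2=b^2=(ab)^{2m}=1\rangle,\qquad r=ab.$$
Define $\beta_1,\beta_2:D\to\Z/2$ by $\beta_1(a)=\beta_2(b)=0$ and $\beta_1(b)=\beta_2(a)=1$. The group $D$ acts faithfully on $D/\langle a\rangle$ and $D/\langle b\rangle$, the vertices and the edges of a $2m$-gon. On either set $r$ is a $2m$-cycle, one of $a,b$ has $m$ cycles, and the other has $m+1$.

Let $W$ be the sum of the two-dimensional irreducible representations of $D$. In each of these $a$ and $b$ both fix a line, so Frobenius reciprocity gives
\begin{equation}\label{dih}
\C[D/\langle a\rangle]=1\oplus(-1)^{\beta_1}\oplus W,\qquad
\C[D/\langle b\rangle]=1\oplus(-1)^{\beta_2}\oplus W.
\end{equation}

Let $Y$ be an orientable orbifold, and let $\rho:\pi_1(Y)\to D$ be a surjection which embeds the group of each cone point in $\langle r\rangle$. The subgroups $\Gamma_1=\rho^{-1}\langle a\rangle$ and $\Gamma_2=\rho^{-1}\langle b\rangle$ then define surfaces $S_1$ and $S_2$.

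\begin{Th}\label{swap}
Let $\sigma$ be a diffeomorphism of $Y$ of prime order with $\sigma^*(\beta_1\rho)=\beta_2\rho$. Then $S_1$ and $S_2$ are almost equivalent coverings of $O=Y/\langle\sigma\rangle$. They are inequivalent if $\sigma$ does not preserve $\ker\rho$.
\end{Th}

\begin{proof}
Pull (\ref{dih}) back to $\pi_1(Y)$ and induce to $\Gamma=\pi_1(O)$. The characters $(-1)^{\beta_i\rho}$ are conjugate under $\Gamma$, so they induce the same module. This proves the first claim.

The largest normal subgroup of $\pi_1(Y)$ inside $\Gamma_i$ is $\ker\rho$. So an element of $\Gamma$ conjugating $\Gamma_1$ to $\Gamma_2$ normalizes $\ker\rho$. If $\sigma$ does not preserve $\ker\rho$, this element lies in $\pi_1(Y)$, because $\sigma$ has prime order. But $a$ and $b$ are not conjugate in $D$.
\end{proof}

\begin{Lm}\label{three}
For each $m\ge2$ there are almost equivalent, inequivalent coverings of type $(0,2m+2)$, and of type $(m,2)$.
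\end{Lm}

\begin{proof}
Let $Y$ be a sphere with three ends or a torus with one end, and let $\rho$ send the two standard generators to $a$ and $b$. In both cases $Y$ has a symmetry $\sigma$ of order $3$ which cyclically permutes the non-zero elements of $H^1(Y;\Z/2)$. Inverting $\sigma$ if necessary, we have $\sigma^*(\beta_1\rho)=\beta_2\rho$.

The class $(\beta_1+\beta_2)\rho$ is determined by $\ker\rho$, since $\langle r\rangle$ is the only cyclic subgroup of index two in $D$. As $\sigma$ moves this class, Theorem \ref{swap} applies.

Both coverings have Euler characteristic $-2m$. Over the sphere they have $m+(m+1)+1$ ends. Over the torus they have two, since $[a,b]=r^2$.
\end{proof}

Now let $m=2$, so that $z=r^2$ is central. Let $Y$ be a sphere with marked points, and let $\sigma$ be complex conjugation. We consider three arrangements of conjugacy classes of monodromy:
$$
\begin{array}{c|c|c|c}
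&\hbox{at conjugate pairs of points}&\hbox{at real points}&\hbox{genus}\\ \hline
{\rm I}&(a,b),\ (r,r)&r,\ \hbox{and $c$ copies of }z&3+c\\
{\rm II}&(a,b),\ (z,1)&r,\ \hbox{and $c$ copies of }z&1+c\\
{\rm III}&(a,b),\ (a,b)&\hbox{$c$ copies of }z&c
\end{array}
$$
The genus is computed from (\ref{RH}). The pairs $(a,b)$ and $(z,1)$ are always ends. The other points may be filled in any $\sigma$-invariant way. We may also add any number of real ends with trivial monodromy. In all cases $\sigma^*(\beta_1\rho)=\beta_2\rho$, as one sees on the loops about the marked points.

\begin{Lm}\label{mirror}
For every $c\ge0$, each arrangement is realized by a surjection $\rho$ whose kernel is not preserved by $\sigma$.
\end{Lm}

\begin{proof}
In I and II, any product of representatives of the listed classes is $1$ or $z$. Replacing one $r$ by $r^{-1}=rz$ if necessary, we obtain a surjection $\rho$. In II, $\sigma$ takes a loop with monodromy $1$ to a loop with monodromy $z$, and we are done.

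In I, let $\gamma:\pi_1(Y)\to\Z/2$ be non-zero exactly at the real point of class $r$ and at one other point of class $r$. Then $\rho'=\rho z^\gamma$ also realizes I. Suppose both kernels were invariant. Then $\rho'\sigma_*=\psi\rho'$ for an automorphism $\psi$ of $D$, which must fix $z$. Evaluating on $\ker\rho$ shows that $\gamma+\sigma^*\gamma$ vanishes there, so it is a combination of $\beta_1\rho$ and $\beta_2\rho$. But $\gamma+\sigma^*\gamma$ is non-zero and vanishes at both points of the pair $(a,b)$, which is impossible. So one of $\rho,\rho'$ will do.

In III, take a real base point. Let $x_1,x_2$ be standard loops about the two marked points of the upper half-plane, and let $y_1,y_2$ be their mirror images. The one relation in the punctured sphere expresses $x_1x_2(y_1y_2)^{-1}$ as a product of loops about the real points. So we need $\rho(x_1x_2)=\rho(y_1y_2)z^c$. Send $(x_1,x_2,y_1,y_2)$ to
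$$(a,a,b,bz)\quad\hbox{if $c$ is odd},\qquad(a,b,b,az)\quad\hbox{if $c$ is even}.$$
Then $x_1x_2$, respectively $y_1x_2$, lies in $\ker\rho$, while its mirror image is sent to $z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with (b). Apart from the type $(0,9)$, Lemma \ref{funnel} allows us to consider only cusps.

Take one of the arrangements I--III with at least five special points. By Theorem \ref{swap} and Lemma \ref{mirror}, the coverings of $Y/\langle\sigma\rangle$ are almost equivalent and inequivalent. By Lemma \ref{generic}(b), they are non-isometric for a suitable hyperbolic metric.

A pair $(a,b)$ contributes five ends, and an unfilled point of class $r$, $z$ or $1$ contributes one, two or four. We obtain:
\begin{itemize}
\item from I, all $n\ge5$ in each genus $g\ge3$;
\item from II, all $n\ge11$ in genus $2$, and all $n\ge11$ with $n\equiv0,3\pmod4$ in genus $1$;
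\item from III, all even $n\ge10$ in genus $1$ and $2$, and $n=14,18,22,\dots$ in genus $0$.
\end{itemize}

Next let $g\ge5$ and $n\le4$. First suppose $g\ne6$, and write $g=5+2j+3\epsilon$ with $j\ge0$ and $\epsilon\in\{0,1\}$. Let $G$ be the affine group of $\Z/8$, as in \cite{Bu}, with
$$H_1=\{x,3x,5x,7x\},\qquad H_2=\{x,3x+4,5x+4,7x\}.$$
Corresponding elements are conjugate. The subgroups are not, since $H_2$ has no fixed point in $\Z/8$.

On a sphere, take the monodromies $x+1$, $5x+1$ and $3x+1$, which generate $G$. Follow them by $j$ copies of $x+4$, by $\epsilon$ copies of $x+2$, and by the inverse of the product of all these. The last element has the form $-x+u$ with $u$ odd. The numbers of cycles are $1,1,2,4,2,4$ respectively, and each point may be filled. By (\ref{RH}) the genus is $g$.

For $n=1,2,3,4$, leave as ends the first point, the third, both of these, or the last. If there are only four points, one of them is a cone point whose order is shared by no other. So by Lemma \ref{generic}(a) an isometry would cover the identity, which is impossible.

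For $g=6$ we use $G=PSL(2,\Z/7)\cong GL(3,\Z/2)$, with its two subgroups of index $7$ as in \cite{BT}, \cite{BD}. Set
$$T=\mat1101,\qquad L_l=\mat10l1,\qquad C=(TL_{-4})^{-1}=L_2TL_2^{-1}.$$
The elements $T,L_{-4},C^4,C^4$ generate $G$ and have product $1$. They are all conjugate to $T$, because $4$ is a square, and they act as $7$-cycles. So we get genus $6$, with any number of ends from one to four.

By Lemma \ref{generic}(a), an isometry would cover an orientation-preserving symmetry of the base. This would induce an automorphism of $G$ taking $H_1$ to $H_2$ and preserving the class of $T$. But the automorphism group is $PGL(2,\Z/7)$, in which only the inner automorphisms preserve that class.

For $(0,9)$, take a pair of pants with pairwise incommensurable boundary lengths, and attach funnels. Its group $\Lambda$ has index two in a group $\Gamma=\Z/2*\Z/2*\Z/2$ generated by three reflections. Send these to the elementary matrices $I+E_{12}$, $I+E_{23}$, $I+E_{31}$, which generate $GL(3,\Z/2)$. As this group is simple, $\Lambda$ also maps onto it. Let $\Gamma_i$ be the preimage of $H_i$ in $\Lambda$. The three boundary monodromies have order $4$ and cycle type $(4,2,1)$, so the coverings have type $(0,9)$. The $\Gamma_i$ are not conjugate in $\Gamma$, since the $H_i$ are not conjugate.

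An isometry $S_1\to S_2$ would lift to the group $\Gamma'$ of isometries preserving the limit set of $\Lambda$. This group is discrete, since it permutes the boundary geodesics of the convex hull. The quotient of the hull by its orientation-preserving subgroup is an orbifold finitely covered by the pants. By incommensurability this orbifold has three boundary circles, so its Euler characteristic is at most $-1$. The covering therefore has degree one, and $\Gamma'=\Gamma$. So there is no such isometry, and (b) is proved.

\medskip

For (a), Lemma \ref{bump} shows that it suffices to find almost equivalent, inequivalent coverings. Lemma \ref{three} settles genus $0$ and the types $(g,2)$ with $g\ge2$. After (b), finitely many types remain. For these we use three groups.

For $p=7$ and $11$, the group $PSL(2,\Z/p)$ has two classes of subgroups of index $p$ \cite{Di}. They are exchanged by $PGL(2,\Z/p)$, which preserves every conjugacy class of elements of order prime to $p$. So they have the same permutation character. In these actions an involution fixes three points. An element of order $3$ (for $p=7$) or $5$ (for $p=11$) fixes one. The group is generated by $T$ and $L_l$ for any $l\ne0$, and $TL_l$ has trace $2+l$.

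The group $GL(2,\Z/3)$ acts with the same character on the eight non-zero vectors and on the eight non-zero covectors. The actions are inequivalent, since the stabilizer of a vector fixes no non-zero covector. The matrix $U=\mat0111$ has order $8$. Together with any element of order $3$ or $6$ it generates the group, because the only subgroup of index two is $SL(2,\Z/3)$.

Take a sphere with three marked points and monodromies $A$, $B$, $(AB)^{-1}$ as below. In the first five rows, filling points of order $p$ as needed gives the listed values of $n$.
$$
\begin{array}{l|l|c|c|l}
G&A,\ B&\hbox{numbers of cycles}&g&n\\ \hline
PSL(2,\Z/7)&T,\ L_{-2}&1,1,5&1&5,6,7\\
&T,\ L_{-1}&1,1,3&2&3,4,5\\
&T,\ L_{-4}&1,1,1&3&1,2,3\\ \hline
PSL(2,\Z/11)&T,\ L_{-2}&1,1,7&2&7,8,9\\
&T,\ L_{6}&1,1,3&4&3,4,5\\ \hline
GL(2,\Z/3)&U,\ -T^{-1}&1,2,5&1&8\\
&U,\ T&1,4,1&2&6\\
&U,\ -T&1,2,1&3&4
\end{array}
$$
The first two rows are the coverings of \cite{BD}.

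Only the type $(4,1)$ of \cite{BP} is left. To obtain it, reduce the commutator subgroup of $PSL(2,\Z)$ modulo $7$. This is the group of a torus with one end, it maps onto $PSL(2,\Z/7)$, and the end has monodromy $T^6$, a $7$-cycle. Theorem \ref{main} is proved.

\medskip\noindent{\bf Remark:}
The matrices given for the hyperbolic types $(2,5)$ and $(3,3)$ in the arXiv version of \cite{BD} do not yield pairs. There the base is a one-holed torus, and $A=\mat01{-1}0$. For $(2,5)$ one has $B=\mat4102$. Then $A,B,AB$ have orders $2,3,3$, so they generate only a group of order $12$. For $(3,3)$ one has $B=L_2$. The outer automorphism exchanging $H_1$ and $H_2$ inverts both $A$ and $B$. So the elliptic involution, which is an isometry of every hyperbolic one-holed torus, lifts to an isometry between the coverings.

\section{Proof of Theorem \ref{six}}

Let $S_1,S_2$ be almost equivalent coverings of $O$, of genus $0$ with $n\le5$ ends. We show that they are equivalent, and hence isometric.

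Let $N\subset\Gamma$ be generated by all loops about the ends of the orientation covering of $O$ (of $O$ itself, if it is orientable). Then $N$ is normal. It contains $\Gamma_1$ and $\Gamma_2$, because the group of a planar surface is generated by loops about its ends. Let $Y$ be the corresponding covering of $O$, on which $K=\Gamma/N$ acts.

Closing the $j$ ends of $Y$ with ordinary points gives a simply connected closed orbifold. This is a sphere with two cone points of coprime orders $p\le q$, where we allow order $1$. If $d$ is the degree of $S_i\to Y$, then
\begin{equation}\label{euler}
pq\mid d,\qquad n-2=d\left(j-\frac1p-\frac1q\right).
\end{equation}
Put $V_i=\C[N/\Gamma_i]$. Restricting $\C[\Gamma/\Gamma_i]$ to $N$ gives
\begin{equation}\label{res}
\bigoplus_{\kappa\in K}\kappa^*V_1\cong\bigoplus_{\kappa\in K}\kappa^*V_2.
\end{equation}
We must find $\kappa$ such that $\kappa^*S_1$ and $S_2$ are equivalent over $Y$.

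If $n\le2$, then $N$ is cyclic by (\ref{euler}), and $\Gamma_1=\Gamma_2$. The case $d=1$ is trivial. If $d=2$ or $3$, any non-trivial irreducible constituent of $V_i$ determines the covering, through its kernel, and (\ref{res}) suffices. The remaining solutions of (\ref{euler}) are:
\begin{description}
\item{(i)} $j=2$, $p=1$, and $(q,d)=(2,4)$, $(2,6)$ or $(4,4)$;
\item{(ii)} $j=1$, $p=2$, and $(q,d)=(3,6)$, $(3,12)$, $(3,18)$ or $(5,10)$.
\end{description}

In case (i) with $q=2$, a covering is a planar map with $d/2$ edges. The cycle types at the two ends are its vertex degrees and its face degrees. For $q=4$ it is a two-colored plane tree with four edges, and the cycle types are the degrees of the vertices of each color. Up to exchanging the ends, the possibilities are
$$
\begin{array}{ll}
(2,4):&211|4,\quad 31|31,\quad 22|22;\\
(2,6):&3111|6,\quad 2211|6,\quad 222|33,\quad 321|42,\quad 321|51,\quad 411|51,\quad 411|33;\\
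(4,4):&4|1111,\quad 31|211,\quad 22|211.
\end{array}
$$
Each ordered pair of cycle types belongs to just one covering, and within each row the unions of the two types are distinct. If $K$ preserves each end, (\ref{res}) shows that the ordered pairs agree. If $K$ exchanges the ends, (\ref{res}) shows that the unions agree. Either way we find $\kappa$.

In case (ii), $K$ fixes all three special points, so it is trivial or generated by a reflection. A covering is a $q$-valent map on the oriented sphere with $d/q$ vertices, and the reflection takes a map to its mirror image.

Let $x$ and $y$ be the permutations of directed edges which reverse an edge and rotate it about its initial vertex. The faces are the cycles of $P=yx$. The number of loops is half the total number of fixed points of the $y^ix$, for $i\in\Z/q$. So by (\ref{res}) our two maps have the same face degrees and the same number of loops.

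For $q=3$ there are $2$, $6$ and $26$ maps with two, four and six vertices (see \cite{SB}). They can be listed by hand, starting from the two maps with two vertices, the tetrahedron and the prism, by means of two operations. Attaching a loop on a stem to an edge creates a face of degree $1$, and adds $4$ and $1$ to the degrees on the two sides. Doubling the middle of an edge creates a face of degree $2$, and adds $2$ on each side. The face degrees are as follows.
\begin{description}\raggedright
\item{Two vertices:} $(2,2,2)$, $(4,1,1)$.
\item{Four vertices:} $(3,3,3,3)$, $(4,4,2,2)$, $(6,3,2,1)$, $(5,5,1,1)$, $(8,2,1,1)$, $(9,1,1,1)$.
\item{Six vertices:} $(4,4,4,3,3)$, $(5,5,3,3,2)$, $(6,4,4,2,2)$, $(6,6,2,2,2)$, $(8,3,3,2,2)$,
$(6,5,4,2,1)$, $(7,4,3,3,1)$, $(7,5,3,2,1)$, $(8,4,3,2,1)$, $(8,5,2,2,1)$, $(10,3,2,2,1)$,
$(6,5,5,1,1)$, $(6,6,4,1,1)$, $(7,6,3,1,1)$, $(7,7,2,1,1)$, $(9,5,2,1,1)$, $(10,3,3,1,1)$, $(10,4,2,1,1)$, $(11,3,2,1,1)$, $(12,2,2,1,1)$,
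$(9,6,1,1,1)$, $(10,5,1,1,1)$, $(12,3,1,1,1)$, $(13,2,1,1,1)$, $(14,1,1,1,1)$.
\end{description}
Each entry belongs to one map, except that $(7,7,2,1,1)$ belongs to two mirror images.

For $q=5$ the two vertices are joined by five, three or one edges, and the number of loops tells us which. Five edges give one map. Three edges give one map with face degrees $(4,2,2,1,1)$ and two mirror images with $(3,3,2,1,1)$. One edge gives three maps, with face degrees $(6,1,1,1,1)$, $(5,2,1,1,1)$ and $(4,2,2,1,1)$.

So we are done unless $K$ is trivial and $S_1,S_2$ form one of the two mirror pairs. In that case (\ref{res}) says that $V_1\cong V_2$, and we check that this is false. We compose permutations from right to left.

One of the maps $(7,7,2,1,1)$ is
$$P=(u_0\cdots u_6)(v_0\cdots v_6)(w_0w_1)(e)(f),$$
$$x=(u_0v_5)(v_0u_5)(u_1u_3)(v_1v_3)(u_4v_4)(u_6w_0)(v_6w_1)(u_2e)(v_2f),$$
and the other has $P^{-1}$ in place of $P$. The word $P^4xP^3xP^2x$ fixes $u_0,v_0,w_0,w_1$ in the first map, and nothing in the second.

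One of the maps $(3,3,2,1,1)$ is
$$y=(u_0\cdots u_4)(v_0\cdots v_4),\qquad x=(u_0v_4)(v_0u_4)(u_1u_2)(v_1v_2)(u_3v_3),$$
and the other has $y^{-1}$ in place of $y$. The word $y^3xy^2xyx$ fixes $u_0,v_0$ in the first map, and nothing in the second. This proves Theorem \ref{six}.

\section{Proof of Theorem \ref{cusp}}

Let $Y$ be a finite-area hyperbolic orbifold, with a height function $h$ in each cusp. For ${\rm Re}\,s>1$ and each function $f$ on the set of cusps, there is a unique solution of $\Delta u=s(1-s)u$ with
$$u=f\,h^s+(\Phi(s)f)\,h^{1-s}+(\hbox{rapidly decreasing terms})$$
in the cusps. The scattering operator is the meromorphic continuation of $\Phi(s)$; see \cite{Iw}. Rescaling the heights multiplies $\Phi(s)$ on both sides by entire invertible diagonal matrices, and so does not affect the poles.

\begin{Lm}\label{total}
If a finite covering $S\to Y$ has exactly one cusp over each cusp of $Y$, then $S$ and $Y$ are isoscattering.
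\end{Lm}

\begin{proof}
Lift $h$ and $u$ to $S$. By uniqueness, $\Phi(s)$ is unchanged.
\end{proof}

For one cusp this observation is known from cycloidal subgroups of the modular group \cite{Ve}, and it is used in dimension three in \cite{GR}.

Let $g\ge2$ and $1\le n\le g+2$. Let $Y$ be a sphere with $n$ cusps and $g+2-n$ cone points of order $3$, with the metric of Lemma \ref{generic}(a). Choose $j\in\{1,2,3\}$ with $2j\equiv g+2\pmod 3$. Give $j$ of the special points the monodromy $-1\in\Z/3$, and the others $+1$. This defines a cyclic covering of type $(g,n)$, which is isoscattering with $Y$ by Lemma \ref{total}.

The covering determines the partition of the special points into two sets, and there are at least two such partitions. Distinct partitions give non-isometric surfaces by Lemma \ref{generic}(a). Indeed, the only possible symmetries occur for $g=2$; then $j=2$, and a double transposition preserves every partition into pairs. Together with Theorem \ref{main}(b), this proves the assertions for $g\ge2$.

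For the type $(1,2)$, let $M$ be the quotient of $\HH^2$ by the principal congruence subgroup of level $3$. It is a sphere with four cusps, on which $A_4$ acts as on a tetrahedron. With invariant heights, $\Phi(s)$ commutes with $A_4$. So it acts by a scalar $\phi_0(s)$ on the constants and by a scalar $\phi_1(s)$ on their complement. Subgroups of order $2$ and of order $3$ each have two orbits on the cusps. Hence the scattering operators of both quotients are conjugate to ${\rm diag}(\phi_0,\phi_1)$.

The first quotient has two cusps and two cone points of order $2$. Let $S_1$ be its double covering branched at all four. The second has two cusps and one cone point of order $3$. Let $S_2$ be its cyclic triple covering branched at all three. These are tori with two cusps, and they are isoscattering by Lemma \ref{total}.

In the group law of the closed torus, the punctures of $S_1$ differ by a point of order $2$, since both are fixed by an involution. Those of $S_2$ differ by a point of order $3$, since both are fixed by an automorphism of order $3$. An isometry would extend to an affine isomorphism of the closed tori, so there is none.

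It remains to exclude the type $(1,1)$. Analogous results for the length spectrum and the orthospectrum of a one-holed torus are in \cite{BS} and \cite{MM}.

\begin{Th}
A hyperbolic torus with one cusp is determined up to isometry by its scattering poles.
\end{Th}

\begin{proof}
Normalize the height by the horocycle of length $1$. An {\em arc} is a geodesic from the cusp to itself. Its $\lambda$-length is $e^{\delta/2}$, where $\delta$ is its length between its first and last crossings of this horocycle. The scattering function is
$$\phi(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\sum\lambda^{-2s},$$
summed over oriented arcs. It is meromorphic of finite order, satisfies $\phi(s)\phi(1-s)=1$, and has residue $1/{\rm area}=1/(2\pi)$ at $s=1$ (\cite{Iw}, \cite{Mu}).

Two such functions with the same poles have the same zeros, so their ratio is the exponential of a polynomial. Letting $s\to+\infty$ shows that the ratio is $AB^s$ with $A,B>0$. The functional equation gives $A^2B=1$, and the residue gives $AB=1$. So the functions are equal, and the poles determine all $\lambda$-lengths, with multiplicities.

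We use the following standard facts about $\lambda$-lengths (see \cite{Pe}). In an ideal quadrilateral, the product of the diagonals is the sum of the products of opposite sides. The $\lambda$-lengths $x,y,w$ of an ideal triangulation determine the torus up to isometry. They satisfy
\begin{equation}\label{markov}
2(x^2+y^2+w^2)=xyw,\qquad 2\cosh\frac\ell2=\frac{x^2+y^2+w^2}{yw}=\frac x2.
\end{equation}
Here the first equation says that the horocycle has length $1$, and $\ell$ is the length of the simple closed geodesic disjoint from the first arc.

Let $\alpha$ be an arc of least $\lambda$-length $x$. If two of its lifts crossed, the quadrilateral relation would give $x^2\ge2x^2$. So $\alpha$ is simple. Let $\gamma$ be the simple closed geodesic disjoint from it. By (\ref{markov}), $x$ determines the length of $\gamma$, and hence the pair of pants obtained by cutting along $\gamma$. It therefore determines the $\lambda$-lengths of all arcs not crossing $\gamma$. Removing these from the list, we find the least $\lambda$-length $y$ of an arc $\alpha'$ which does cross $\gamma$.

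Suppose that lifts of $\alpha$ and $\alpha'$ cross. The sides of the quadrilateral they span satisfy $xy=\lambda_1\lambda_3+\lambda_2\lambda_4$. Each $\lambda_i$ is at least $x$, so each is less than $y$, and no side crosses a lift of $\gamma$. Then no lift of $\gamma$ separates two of the vertices, contrary to the choice of $\alpha'$.

So $\alpha'$ lies in the annulus complementary to $\alpha$, and joins its two ideal vertices. Such an arc is simple. Cutting along $\alpha$ and $\alpha'$ leaves a quadrilateral. Its two diagonals have $\lambda$-lengths with product $x^2+y^2$, so they are the two roots $w$ of the first equation in (\ref{markov}). Thus the torus has a triangulation whose $\lambda$-lengths are $x$, $y$ and the smaller root, and these are determined by the poles.
\end{proof}

This completes the proof of Theorem \ref{cusp}.

\end{document}
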